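\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}

\title{Lehmer's conjecture for perturbations and sums of cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We prove Lehmer's conjecture for the polynomials $C+G$, where $C$ is an arbitrary product of cyclotomic polynomials and $G$ is coprime to $C$ and of bounded length. We also prove it for separated sums of boundedly many such products, and for every irreducible polynomial within bounded distance of a coprime polynomial of bounded Mahler measure. In particular, changing one coefficient of a cyclotomic product gives a Mahler measure that is either $1$ or at least an absolute constant $c>1$.
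\end{abstract}

\section{Introduction}

The \emph{Mahler measure} of a nonzero polynomial $P(z)=a\prod_i(z-\alpha_i)$ is
\[M(P)=|a|\prod_i\max(1,|\alpha_i|),\]
and its \emph{length} $L(P)$ is the sum of the moduli of its coefficients. We call any product of the polynomials $\Phi_n$ \emph{cyclotomic}, allowing repeated factors and the empty product. By Kronecker's theorem, a nonzero $P\in\Z[z]$ has $M(P)>1$ unless it is $\pm z^k$ times a cyclotomic polynomial. \emph{Lehmer's conjecture} \cite{Lehmer} asserts that the values exceeding $1$ do not accumulate at $1$. The least one known is $\lambda_0=1.176\ldots$, and the best general lower bound in degree $d$ is still of Dobrowolski's form $\log M(P)\gg(\log\log d/\log d)^3$ \cite{Dob}. Boyd \cite{Boyd} made the stronger conjecture that the set $\mathcal M$ of Mahler measures of integer polynomials in any number of variables is closed.

Lehmer's conjecture is known for nonreciprocal polynomials \cite{Smyth}, for polynomials with a bounded number of terms \cite{DLS,DS}, and for polynomials with odd coefficients and no cyclotomic factor \cite{BDM}. It also holds, with the constant $\lambda_0$, for the associated reciprocal polynomials of integer symmetric matrices (McKee and Smyth \cite{McSm}) and of Hermitian matrices over imaginary quadratic rings (Taylor \cite{Taylor}, Greaves and Taylor \cite{GT}). Those proofs classify the cyclotomic matrices and then examine their one-vertex extensions. Many small Mahler measures, however, do not come from such matrices.

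One can instead perturb the cyclotomic polynomials themselves. Lehmer's polynomial is
\[(z+1)(z^3-1)(z^6-1)-z^5,\]
and Mossinghoff, Pinner and Vaaler \cite{MPV} found many polynomials of small measure by adjusting the middle coefficient of a cyclotomic polynomial. Likewise the measures of
\[(z+1)(z^{2N+1}+1)+z^N(z^2+z+1)\]
tend to $1.255\ldots$, the smallest known limit point \cite{Boyd}. Lower bounds for such classes have been lacking, since a cyclotomic polynomial can have arbitrarily many terms and very large coefficients. Samuels \cite{Sam} used congruences to treat a shift of the middle coefficient by an integer of modulus at least $2$, with a bound that is not uniform in the cyclotomic polynomial. He asked for a method that applies to a shift by $1$. Our main result provides one.

\begin{theorem}\label{main}
Let $\ell,n,B\ge1$ and $0<\varepsilon\le1$. There are constants $c_1(\ell)$, $c_2(n,\varepsilon)$, $c_3(\ell,B)>1$ such that a nonzero $F\in\Z[z]$ satisfies
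\[M(F)=1\quad\text{or}\quad M(F)\ge c_j\]
whenever it meets the $j$th of the following conditions.
\begin{itemize}
\item[(i)] $F=C+G$, where $C$ is cyclotomic, $L(G)\le\ell$, and $C$ and $G$ have no common root.
\item[(ii)] $F=\sum_{i=1}^na_iz^{k_i}C_i$, where the $a_i$ are nonzero integers, the $C_i$ are cyclotomic, every summand has degree at most $d$, and $|k_i-k_{i'}|\ge\varepsilon d>0$ for $i\ne i'$.
\item[(iii)] $F$ is irreducible, and there is an $F_1\in\Z[z]$, not divisible by $F$, with $L(F-F_1)\le\ell$ and $M(F_1)\le B$.
\end{itemize}
\end{theorem}

In (i), coprimality is automatic when $F$ has no cyclotomic factor. Part (iii) restricts every possible counterexample to Lehmer's conjecture: if $F$ is irreducible and $M(F)>1$ is very close to $1$, then all nearby integer polynomials not divisible by $F$ have very large measure.

\begin{corollary}\label{one}
There is an absolute constant $c>1$ such that, for every cyclotomic $C$ and all integers $a$ and $k\ge0$, the polynomial $C+az^k$ is zero, has measure $1$, or has measure at least $c$.
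\end{corollary}

For the first two classes we also describe all members of bounded measure, and confirm what Boyd's conjecture predicts about their limit points.

\begin{theorem}\label{structure}
Let $F$ satisfy condition (i) or (ii), with $M(F)\le B$. Then
\[C'F=C''F_0\]
for some cyclotomic $C',C''$ and some $F_0\in\Z[z]$ whose length is bounded in terms of $B$ and $\ell$ in case (i), and of $B,n,\varepsilon$ in case (ii). In case (i) we may take $C''=1$. Consequently the set of Mahler measures of either class has countable closure, contained in $\mathcal M$.
\end{theorem}

We do not compute the constants, and the method does not reach $\lambda_0$. Lehmer's conjecture in general remains open, and we do not settle it for the sum of two cyclotomic polynomials when there is no separation.

Section 2 collects the facts that we need about logarithmic derivatives and about polynomials of bounded length. Section 3 reduces the problem to bounding a Nevanlinna characteristic independently of the degree. We obtain that bound for separated sums in Section 4, and for perturbations in Section 5. The proofs of the results above are completed in Section 6.

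\section{Logarithmic Derivatives and Polynomials of Bounded Length}

\emph{Throughout, $\int$ denotes integration over the unit circle $\T$ against normalised arc length, $m(P)=\log M(P)=\int\log|P|$, and $\theta=z\,d/dz$. We write $x^{\pm}=\max(\pm x,0)$ and $\log^\pm x=(\log x)^\pm$.}

\medskip
The \emph{characteristic} of a tuple of nonzero polynomials is
\[T(P_1,\dots,P_n)=\int\log\max_i|P_i|.\]
We shall often use that $M(P)$ is at least the modulus of the lowest, and of the highest, nonzero coefficient of $P$.

\subsection{Logarithmic Derivatives}

\begin{lemma}\label{logder}
If $P\in\C[z]$ is nonzero and of degree at most $d$, where $d\ge1$, then for $j\ge1$
\[\int\log^+\left|\frac{\theta^jP}{d^jP}\right|\le j\log6.\]
\end{lemma}

\begin{proof}
The operator $\theta$ does not raise degrees, so by telescoping it suffices to treat $j=1$. Summing over the roots $a$ of $P$, put
\[h_1=\frac1d\sum_{|a|\ge1}\frac{a+z}{a-z},\qquad h_2=\frac1d\sum_{|a|<1}\frac{z+a}{z-a}.\]
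Then $\theta P/(dP)=\frac12\bigl((\deg P)/d+h_2-h_1\bigr)$. We have $\re h_1\ge0$ inside $\T$ and $\re h_2\ge0$ outside $\T$. So $|1+h_i|\ge\max(1,|h_i|)$ almost everywhere on $\T$, and
\[\max\bigl(1,|\theta P/(dP)|\bigr)\le\tfrac32|1+h_1|\,|1+h_2|.\]
Since $h_1(0)$ and $h_2(\infty)$ lie in $[0,1]$, Jensen's formula gives $\int\log|1+h_i|\le\log2$.
\end{proof}

\subsection{Polynomials of Bounded Length}

Our results will be deduced from the following theorem. Its last assertion goes back to \cite{DLS}.

\begin{theorem}[Dobrowolski and Smyth \cite{DS}, Theorem 2]\label{DS}
Fix $k\ge1$. The Mahler measures of the nonzero integer Laurent polynomials with at most $k$ terms, in any number of variables, form a closed set in which $1$ is isolated.
\end{theorem}

We also use Nazarov's form of Tur\'an's lemma \cite{Naz}. It states that there is an absolute constant $\kappa$ such that, if $p(x)=\sum_{j=1}^tc_je^{i\lambda_jx}$ with the $\lambda_j$ real, and $E$ is a subset of positive measure of an interval $I$, then
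\[\sup_I|p|\le(\kappa|I|/|E|)^{t-1}\sup_E|p|.\]

\begin{lemma}\label{sparse}
Let $G$ be a nonzero integer Laurent polynomial with $L(G)\le\ell$.
\begin{itemize}
\item[(a)] $0\le m(G)\le\log\ell$ and $\int\log^-|G|\le\log\ell$. The nonzero roots $\gamma$ of $G$ satisfy $\sum_\gamma|\log|\gamma||\le2\log\ell$.
\item[(b)] The norms of $\log|G|$ in $L^2(\T)$ and in $\mathrm{BMO}(\T)$ are $O_\ell(1)$.
\item[(c)] If $G$ has $D\ge1$ nonzero roots, then at most $\ell+1$ of them lie in any closed sector of angle $2/D$ with vertex $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $|G|\le\ell$ on $\T$. By Jensen's formula each of $\sum\log^+|\gamma|$ and $\sum\log^-|\gamma|$ is at most $m(G)$.

(b) By Nazarov's inequality, on any arc $I$ the set where $|G|\le e^{-s}\sup_I|G|$ has relative measure at most $\kappa e^{-s/\ell}$, for all $s>0$. So $\log\sup_I|G|-\log|G|$ has mean square $O_\ell(1)$ on $I$. Finally $1\le\sup_\T|G|\le\ell$.

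(c) We may assume that $G$ is a polynomial of degree $D$ with $G(0)\ne0$. Enlarge the sector to one of angle at most $3/D$ whose edges contain no root. Along an edge, the imaginary part of a suitable unimodular multiple of $G$ is a nonzero real polynomial in $|z|$ with at most $\ell$ terms. By Descartes' rule it has fewer than $\ell$ positive zeros. So $\arg G$ changes by at most $\pi\ell$ along each edge, and the argument principle gives at most $\ell+3/(2\pi)$ roots.
\end{proof}

For $\ell\ge1$, let $\mathcal E_\ell$ be the set of nonzero functions $g(w)=\sum_{j\le\ell}c_je^{\lambda_jw}$ with $c_j\in\C$ and $0\le\lambda_j\le2$. Put $\|g\|=\max_{|w|\le1}|g(w)|$.

\begin{lemma}\label{local}
Let $g\in\mathcal E_\ell$. Then $|g(w)|\le e^{O_\ell(1+|w|)}\|g\|$ for all $w\in\C$. Moreover there is a $\rho\in[\frac12,1]$ with $\min_{|w|=\rho}|g(w)|\gg_\ell\|g\|$.
\end{lemma}

\begin{proof}
The function $g$ solves the monic linear differential equation $\prod_j(d/dw-\lambda_j)g=0$, whose order and coefficients are $O_\ell(1)$. Its initial values at $0$ are $O_\ell(\|g\|)$ by Cauchy's estimates, so Gronwall's inequality gives the first claim. Hence any sequence in $\mathcal E_\ell$ with $\|g\|=1$ has a subsequence converging locally uniformly to a nonzero entire function. That function has no zero on some circle $|w|=\rho$ with $\rho\in[\frac12,1]$, so no such sequence can violate the second claim.
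\end{proof}

\section{Reduction to Bounded Characteristic}

The aim of this section is to show that a bound on the characteristic forces a lacunary structure.

\begin{proposition}\label{pade}
Let $P,Q\in\Z[z]$ be nonzero, with $T(P,Q)\le T$. Then $P/Q=U/V$ for some nonzero integer Laurent polynomials $U,V$ of length $O_T(1)$.
\end{proposition}

\begin{proposition}\label{binomials}
Let $C_1,C_2$ be cyclotomic, with $T(C_1,C_2)\le T$. Then
\[C_1/C_2=\pm\prod_{j\ge1}(1-z^j)^{b_j}\quad\text{with }b_j\in\Z\text{ and }\sum_j|b_j|=O_T(1).\]
\end{proposition}

Proposition \ref{pade} is in the spirit of Cantor's theorem \cite{Cantor} that an integer power series of bounded characteristic is rational. The proof below combines a F{\o}lner set argument with Minkowski's theorem. Volumes are estimated by Gaussian measure, as in \cite{Vaaler,Gian}.

\subsection{Almost Invariant Sets}

\begin{lemma}\label{folner}
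Let $0<\delta<1$, and let $(\nu_n)_{n\in\Z}$ be a probability distribution. There is a nonempty $S\subset\Z$ with $|S|=O_\delta(1)$ such that
\[w_n:=\sum_{s\in S}\nu_{n-s}\]
exceeds $\delta$ for at most $\frac32|S|$ integers $n$.
\end{lemma}

\begin{proof}
List the support of $\nu$ as $n_1,n_2,\dots$ in order of nonincreasing mass, so that $\nu_{n_i}\le1/i$. Indices beyond the end of the list are ignored in what follows. For $j\ge1$ and $h\ge0$ put
\[S_{j,h}=\Bigl\{\sum_{i\le j}a_in_i:a_i\in\{0,1,\dots,h\}\Bigr\}.\]
Since $|S_{j,h}|\le(h+1)^j$ grows only polynomially in $h$, there is an $h=h(j)$ with
\[|S_{j,h+1}|\le\tfrac54|S_{j,h}|\quad\text{and}\quad|S_{j,h}|\le N_j,\]
where $N_j$ depends only on $j$.

Define $j_0=1$ and $j_{r+1}=j_r+\lceil2N_{j_r}/\delta\rceil$. For some $r\le8/\delta$, the points $n_i$ with $j_r<i\le j_{r+1}$ have total mass at most $\delta/8$. Take $j=j_r$ and $S=S_{j,h(j)}$.

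Suppose that $w_n>\delta$ and $n\notin S_{j,h(j)+1}$. The points $n_i$ with $i\le j_r$ contribute nothing to $w_n$. Those with $i>j_{r+1}$ contribute at most $|S|/j_{r+1}\le\delta/2$. So those in the middle range contribute more than $\delta/2$. Their contributions to all the $w_n$ add up to at most $\delta|S|/8$, so there are at most $|S|/4$ such $n$. At most $\frac54|S|$ further integers lie in $S_{j,h(j)+1}$.
\end{proof}

\subsection{Proof of Proposition \ref{pade}}

By the Fej\'er--Riesz theorem there is an $H\in\R[z]$ with no zeros in the open unit disc, $H(0)>0$, and $|H|^2=|P|^2+|Q|^2$ on $\T$. Jensen's formula gives $H(0)\le E:=\sqrt2e^T$. Note that $E>1$, since $T\ge m(P)\ge0$.

The rational functions $f=P/H$ and $g=Q/H$ are bounded on $\T$, so they have no poles in the closed disc. Their Fourier coefficients $f_n,g_n$ are therefore their Taylor coefficients, and $\nu_n=f_n^2+g_n^2$ is a probability distribution.

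Let $U,V$ be integer Laurent polynomials with $VP-UQ\ne0$. Then the lowest nonzero Fourier coefficient of
\[Vf-Ug=(VP-UQ)/H\]
has modulus at least $1/E$. So it suffices to find an integer pair $(U,V)\ne(0,0)$, of bounded length, for which every Fourier coefficient of $Vf-Ug$ has modulus at most $1/(2E)$. We then have $VP=UQ$, and both $U$ and $V$ are nonzero.

Put $\sigma=1500E^3$ and $\delta=1/(96E^4\sigma^4)$. Take $S$ from Lemma \ref{folner}, and let $s=|S|$. Identify the pairs $(U,V)$ of real Laurent polynomials supported on $S$ with the vectors $x\in\R^{2s}$. The $n$th Fourier coefficient of $Vf-Ug$ is a linear form $\lambda_n(x)$ of Euclidean norm $\sqrt{w_n}$, where $w_n\le1$ and $\sum_nw_n=s$. Consider the symmetric convex set
\[\mathcal K=\{x:|x_i|\le\sigma\text{ for all }i,\ \ |\lambda_n(x)|\le1/(2E)\text{ for all }n\}.\]

Let $X\in\R^{2s}$ have independent centred Gaussian coordinates of variance $\sigma^2$. \v Sid\'ak's inequality \cite{Sidak} states that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. It extends to countably many slabs by passing to the limit. We estimate the individual factors as follows.
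\begin{itemize}
\item Each event $|X_i|\le\sigma$ has probability at least $1/2$.
\item Each event $|\lambda_n(X)|\le1/(2E)$ has probability at least $1/(3E\sigma)$, since $w_n\le1$. We use this for the at most $3s/2$ indices with $w_n>\delta$.
\item If $w_n\le\delta$, the fourth moment shows that this event fails with probability at most $48E^4\sigma^4w_n^2\le w_n/2$. So it holds with probability at least $e^{-w_n}$.
\end{itemize}
The density of $X$ is at most $(2\pi\sigma^2)^{-s}$. Hence
\[\operatorname{vol}\mathcal K\ge(2\pi\sigma^2)^s\,4^{-s}(3E\sigma)^{-3s/2}e^{-s}=\left(\frac{\pi\sigma^{1/2}}{2e(3E)^{3/2}}\right)^s>2^{2s}.\]
By Minkowski's theorem $\mathcal K$ contains a nonzero integer point. The corresponding $U$ and $V$ have length at most $\sigma s=O_T(1)$. \qed

\subsection{Proof of Proposition \ref{binomials}}

M\"obius inversion gives a representation of the stated form, with $b_j$ supported on some finite set $J$. Let $t=|J|$; we may assume $t\ge1$. On $\T$ we have, in $L^2$,
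\[\log|C_1/C_2|=-\re\sum_{k\ge1}u_kz^k,\qquad u_k=\sum_{j\mid k}\frac jk\,b_j.\]
By Proposition \ref{pade} and Lemma \ref{sparse}(b), $\|u\|_2=O_T(1)$.

Inverting, $b_k=\sum_{e\mid k}\mu(k/e)(e/k)u_e$. Therefore
\[\|b\|_2^2=\sum_eu_ey_e,\qquad\text{where }y_e=\sum_{k\in J,\ e\mid k}b_k\,\mu(k/e)\frac ek.\]
The norm of $y$ is bounded by a GCD sum of the kind studied by G\'al \cite{Gal}:
\[\|y\|_2^2\le\zeta(2)\sum_{k,k'\in J}|b_kb_{k'}|\frac{\gcd(k,k')^2}{kk'}.\]
If $k'/k=p/q$ in lowest terms, the last fraction equals $1/(pq)$. For fixed $k$, different $k'$ give different pairs $(p,q)$. So by H\"older's inequality the sum of these fractions over $k'\in J$ is at most $\zeta(3/2)^{4/3}t^{1/3}$. Using $|b_kb_{k'}|\le\frac12(b_k^2+b_{k'}^2)$, we get $\|y\|_2^2\ll t^{1/3}\|b\|_2^2$.

Cauchy--Schwarz now gives $\|b\|_2^2\ll t^{1/3}\|u\|_2^2$. The $b_k$ are integers, so $t\le\sum|b_k|\le\|b\|_2^2$. It follows that $\sum|b_k|\le\|b\|_2^2\ll\|u\|_2^3=O_T(1)$. \qed

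\section{Separated Sums}

This section establishes a reverse triangle inequality for the Mahler measure, in which the degree does not appear.

\begin{proposition}\label{separated}
For $1\le i\le n$ let $f_i=z^{k_i}A_i\in\C[z]$ have degree at most $d$, with $A_i(0)\ne0$. Suppose that $|k_i-k_{i'}|\ge\varepsilon d>0$ for $i\ne i'$, and put $F=\sum_if_i$. Then
\[T(f_1,\dots,f_n)\le m(F)+\sum_{i=1}^n\bigl(m(A_i)-\log|A_i(0)|\bigr)+\binom n2\log\frac1\varepsilon+O_n(1).\]
\end{proposition}

The proof is the Wronskian argument behind Cartan's second main theorem \cite{Cartan} and the $abc$ theorems for function fields \cite{BM}. Each differentiation costs a factor $d$. The point here is that the lowest coefficient of the Wronskian recovers all of these factors.

\begin{proof}
Put $N=\binom n2$, and let $W=\det(\theta^jf_i)$, where $0\le j<n$ and $1\le i\le n$. The lowest term of $W$ is
\[\prod_iA_i(0)\prod_{i<i'}(k_{i'}-k_i)\,z^{k_1+\dots+k_n},\]
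so
\begin{equation}\label{lowW}
m(W)\ge\sum_i\log|A_i(0)|+N\log(\varepsilon d).
\end{equation}

Write $f_0=F$, which is nonzero because the $k_i$ are distinct, and put
\[\Lambda=\prod_{i=0}^n\prod_{j=1}^{n-1}\max\left(1,\left|\frac{\theta^jf_i}{d^jf_i}\right|\right).\]
By Lemma \ref{logder}, $\int\log\Lambda=O_n(1)$. At almost every point of $\T$, choose $i\ge1$ with $|f_i|$ maximal. Replacing $f_i$ by $F$ does not change $W$. Expanding the determinant, we obtain
\[|W|\max_{1\le i\le n}|f_i|\le n!\,d^N\Lambda\,|F|\prod_{i=1}^n|f_i|.\]
Take logarithms, integrate, and use \eqref{lowW}.
\end{proof}

\section{Perturbations of Bounded Length}

We now remove the separation hypothesis when there are two summands, one of which has bounded length.

\begin{proposition}\label{perturb}
Let $A,G\in\Z[z]$ be nonzero and without a common root, and let $F=A+G\ne0$. Suppose that $L(G)\le\ell$, $M(A)\le B$ and $M(F)\le B$. Then
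\[T(A,1)=O_{\ell,B}(1).\]
\end{proposition}

The extreme coefficients of the Wronskian may now be small. We bound its Mahler measure from below in another way, by sampling it at the roots of $G$ and using that the resultant of $A$ and $G$ is a nonzero integer.

\emph{In this section implied constants may depend on $\ell$ and $B$; those written $O_\ell$ depend only on $\ell$.}

\subsection{First Reductions}

Since $\max(|A|,1)\le\max(|A|,|G|)\max(1,|G|^{-1})$, Lemma \ref{sparse}(a) shows that it suffices to bound $T(A,G)$. Put $d=\max(\deg A,\deg G)$. Write $G=z^kG_1$ with $G_1(0)\ne0$, and let $D=\deg G_1$. If $d$ is bounded there is nothing to prove, because $|A|\le2^dM(A)$ on $\T$.

Suppose that $d\ge1$ and $D\le d/2$. If $k\ge d/4$, then $A(0)\ne0$ by coprimality, and Proposition \ref{separated} applies to $A$ and $G$ with $\varepsilon=1/4$. If $k<d/4$, then $\deg G<3d/4$ and $\deg A=d$, and it applies to $z^dA(1/z)$ and $z^dG(1/z)$. In both cases
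\[T(A,G)\le m(F)+m(A)+m(G)+O(1)=O(1).\]

We may therefore assume that $D>d/2$ and $D\ge K$, where $K=K(\ell)\ge10$ will be chosen in Section \ref{sampling}. From now on $\gamma$ runs over the $D$ roots of $G_1$, counted with multiplicity. Put
\[W=G\,\theta A-A\,\theta G,\qquad v=\log|W/D|,\qquad\tau=T(A,G,F).\]
The function $A/G$ is not constant, so $W\ne0$. Also $\deg W\le2d<4D$. We shall show that $\tau=O(1)$.

\subsection{Upper Bounds for the Wronskian}

\begin{lemma}\label{upper}
We have $\int v\le-\tau+O(1)$ and $\int v^+\le2\tau+O(1)$.
\end{lemma}

\begin{proof}
Up to sign, $W=P\,\theta Q-Q\,\theta P$ for any two $P,Q$ of the three polynomials $A,G,F$. Hence $|W|\le4D\Lambda|PQ|$, where
\[\Lambda=\prod_{R\in\{A,G,F\}}\max\bigl(1,|\theta R/(dR)|\bigr),\]
and $\int\log\Lambda\le3\log6$ by Lemma \ref{logder}.

Let $Y=\max(|A|,|G|,|F|)$. At each point take $P$ and $Q$ to be the two polynomials of smallest modulus. This gives
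\[v\le\log|AGF|-\log Y+\log4\Lambda,\]
and the first claim follows on integrating. We also have $v^+\le2\log^+Y+\log4\Lambda$, while
\[\int\log^+Y=\tau+\int\log^-Y\le\tau+\int\log^-|G|\le\tau+\log\ell.\qedhere\]
\end{proof}

\subsection{The Wronskian Near the Roots of $G$}

If $G$ has a simple root $\gamma$, then $W(\gamma)=-A(\gamma)\,\theta G(\gamma)$. We have no lower bound for $\theta G(\gamma)$, since roots of $G$ may be multiple or very close together. The next lemma avoids the need for one.

\begin{lemma}\label{lower}
There are points $z_\gamma=\gamma e^{w_\gamma/D}$, with $|w_\gamma|\le1$, such that
\[\sum_\gamma\log|W(z_\gamma)/D|\ge-O(D).\]
\end{lemma}

\begin{proof}
For $y\ne0$, the function $g_y(w)=G(ye^{w/D})$ lies in $\mathcal E_\ell$, because $\deg G<2D$. Put $N(y)=\|g_y\|$. Choose $w_\gamma$ to maximise $|W(\gamma e^{w/D})|$ on $|w|\le1$.

Fix $\gamma$, and write $g=g_\gamma$ and $a(w)=A(\gamma e^{w/D})$. By Lemma \ref{local} there is a circle $|w|=\rho\le1$ on which $|g|\gg N(\gamma)$. On this circle
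\[\left|\left(\frac ag\right)'(w)\right|=\frac{|W(\gamma e^{w/D})|}{D\,|g(w)|^2}\ll\frac{|W(z_\gamma)|}{D\,N(\gamma)^2}.\]
Let $\beta$ be any one of the values that $a/g$ takes on the circle. Integrating along the circle and multiplying by $|g|\le N(\gamma)$, we find that $|a-\beta g|\ll|W(z_\gamma)|/(D\,N(\gamma))$ there. By the maximum principle the same holds at $w=0$, where $g$ vanishes. Thus
\begin{equation}\label{point}
|W(z_\gamma)/D|\gg|A(\gamma)|\,N(\gamma).
\end{equation}

The resultant of $G_1$ and $A$ is a nonzero integer, and the leading coefficient of $G_1$ has modulus at most $\ell$. Hence
\begin{equation}\label{res}
\sum_\gamma\log|A(\gamma)|\ge-d\log\ell\ge-2D\log\ell.
\end{equation}

It remains to show that $\sum_\gamma\log N(\gamma)\ge-O(D)$. The growth estimate of Lemma \ref{local} gives
\[\log N(\gamma)\ge\log N(\gamma/|\gamma|)-O\bigl(1+D\,|\log|\gamma||\bigr).\]
By Lemma \ref{sparse}(a) these error terms add up to $O(D)$. Next, $\log N(\gamma/|\gamma|)$ is at least the mean of $\log|G|$ over the arc of $\T$ of length $2/D$ centred at $\gamma/|\gamma|$. By Lemma \ref{sparse}(c), no point lies in more than $\ell+1$ of these arcs. As $\log\ell-\log|G|\ge0$ on $\T$,
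\[\sum_\gamma\bigl(\log\ell-\log N(\gamma/|\gamma|)\bigr)\le\pi D(\ell+1)\int(\log\ell-\log|G|)=O(D).\]
Together with \eqref{point} and \eqref{res}, this proves the lemma.
\end{proof}

\subsection{Sampling}\label{sampling}

For $|y|<1$ let $\mathcal P_y(\zeta)=\re\frac{\zeta+y}{\zeta-y}$ be the Poisson kernel. Put $z^*=z$ if $|z|\le1$, and $z^*=1/\bar z$ otherwise.

\begin{lemma}\label{poisson}
Let $R\in\C[z]$ be nonzero and of degree $e$. For $0<r<1$ and $z\in\C$,
\[\log|R(z)|\le\int\mathcal P_{rz^*}\log|R|+e\log^+|z|+e(1-r).\]
\end{lemma}

\begin{proof}
By factorising, we may assume that $R=z-a$. Put $b=\overline{a^*}$, so that $|b|\le1$. Then
\[|z-a|\le\max(1,|z|)\max(1,|a|)\,|1-bz^*|\]
and
\[\int\mathcal P_y\log|R|=\log^+|a|+\log|1-by|.\]
The map $x\mapsto(1-x)/(1-rx)$ takes the closed unit disc onto the disc with diameter $[0,2/(1+r)]$. So $|1-bz^*|\le\frac2{1+r}|1-rbz^*|$, and $\log\frac2{1+r}\le1-r$.
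\end{proof}

\begin{lemma}\label{sample}
If $K$ is large enough in terms of $\ell$, then
\[\sum_\gamma\log|W(z_\gamma)/D|\le D\left(\int v+\frac1{10}\int|v|+O(1)\right).\]
\end{lemma}

\begin{proof}
Take $r=e^{-K/D}$, so that $K/(2D)\le1-r\le K/D$. By Lemma \ref{sparse}(a), $\sum_\gamma\log^+|z_\gamma|\le1+2\log\ell$. Apply Lemma \ref{poisson} to $W/D$ at each $z_\gamma$. Since $\deg W<4D$, we get
\[\sum_\gamma\log|W(z_\gamma)/D|\le\int v\varphi+O(KD),\qquad\text{where }\varphi=\sum_\gamma\mathcal P_{rz_\gamma^*}.\]
It therefore suffices to show that $\varphi=D(1+O_\ell(1/K))$ uniformly on $\T$, and then to choose $K$ so that $|\varphi-D|\le D/10$.

In logarithmic coordinates $z\mapsto z^*$ is the map that folds the plane onto the left half-plane, and the exponential is $1$-Lipschitz there. Hence $|z_\gamma^*-\gamma^*|\le1/D$. The points $rz_\gamma^*$ and $r\gamma^*$ are at distance at least $K/(2D)$ from $\T$. Harnack's inequality thus gives
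\[\mathcal P_{rz_\gamma^*}=(1+O_\ell(1/K))\,\mathcal P_{r\gamma^*}.\]

The harmonic extension of $\log|G|$ from $\T$ to the disc is
\[h(y)=m(G)+\sum_\gamma\log|1-\overline{\gamma^*}y|.\]
Differentiating radially, we obtain for $\zeta\in\T$
\[\sum_\gamma\mathcal P_{r\gamma^*}(\zeta)=D-2r\frac{\partial}{\partial r}h(r\zeta).\]
Any $f\in\mathrm{BMO}(\T)$ satisfies $\int|f-\int f\mathcal P_y|\,\mathcal P_y\ll\|f\|_{\mathrm{BMO}}$ \cite[Chapter VI]{Garnett}. Also $|\nabla_y\mathcal P_y|\ll\mathcal P_y/(1-|y|)$. So Lemma \ref{sparse}(b) gives
\[|\nabla h(r\zeta)|=O_\ell\bigl(1/(1-r)\bigr)=O_\ell(D/K),\]
and the estimate for $\varphi$ follows.
\end{proof}

\subsection{Proof of Proposition \ref{perturb}}

Combine Lemmas \ref{lower} and \ref{sample}, write $|v|=2v^+-v$, and apply Lemma \ref{upper}:
\[-O(1)\le\frac9{10}\int v+\frac15\int v^+\le-\frac9{10}\tau+\frac25\tau+O(1).\]
Hence $T(A,G)\le\tau=O(1)$, as required. \qed

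\section{Lehmer's Conjecture for Perturbations and Sums}

\subsection{Proof of Theorem \ref{structure}}

Suppose that $F=C+G$ satisfies (i). We may assume that $G\ne0$, since otherwise $F=C=1$. Proposition \ref{perturb} bounds $T(C,1)$. By Proposition \ref{binomials}, $C=\pm U/V$, where $U$ and $V$ are products of boundedly many binomials $z^j-1$. Such products are cyclotomic and have bounded length. Therefore
\[VF=\pm U+VG\]
has bounded length.

Now suppose that $F$ satisfies (ii). Apply Proposition \ref{separated} with $A_i=a_iC_i$. Here $m(A_i)=\log|a_i|=\log|A_i(0)|$, so
\[T(a_1C_1,\dots,a_nC_n)\le T:=\log B+\binom n2\log\frac1\varepsilon+O_n(1).\]
It follows that $|a_i|\le e^T$ and $T(C_i,C_1)\le T$ for each $i$. By Proposition \ref{binomials}, $C_i/C_1=\pm U_i/V_i$ with $U_i,V_i$ cyclotomic and of bounded length. Then
\[\Bigl(\prod_iV_i\Bigr)F=C_1\sum_i\pm a_iz^{k_i}U_i\prod_{j\ne i}V_j,\]
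and the sum on the right has bounded length.

In both cases $M(F)=M(F_0)$, where $F_0$ has a bounded number of terms. So the measures in $[1,B]$ of either class lie in one of the closed subsets of $\mathcal M$ given by Theorem \ref{DS}. This holds for every $B$, and $\mathcal M$ is countable. \qed

\subsection{Proof of Theorem \ref{main} for Conditions (i) and (ii)}

We may assume that $M(F)\le2$. By Theorem \ref{structure}, $M(F)$ is the measure of an integer polynomial whose number of terms is bounded in terms of $\ell$, or of $n$ and $\varepsilon$. By Theorem \ref{DS}, $1$ is isolated among such measures. \qed

\subsection{Proof of Theorem \ref{main} for Condition (iii)}

We may assume that $1<M(F)<2$. Then a root $\alpha$ of $F$ is an algebraic integer of degree $d=\deg F$, with a conjugate outside $\T$. The polynomial $G=F_1-F$ is not divisible by $F$, so it is nonzero and has no root in common with $F$. Proposition \ref{perturb}, with $A=F$ and with $F_1$ as the sum, bounds $T(F,1)$. By Proposition \ref{pade} there are nonzero integer Laurent polynomials $U,V$ with $VF=U$, both of length at most some $\ell_1=\ell_1(\ell,B)$.

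If two consecutive exponents of $V$ differ by more than $d$, discard all terms of $V$ above the first such gap. This replaces $U$ by a subsum of itself. After multiplying by a power of $z$, we may thus assume that $U\in\Z[z]$ and $\deg U\le\ell_1d$.

We finish with Dobrowolski's congruence argument \cite{Dob}. Choose $p_1=p_1(\ell_1)$ so that $\sum1/p>\ell_1$, the sum being over the primes $2\ell_1<p\le p_1$. Each $\alpha^p$ has degree at least $d/p$. No two of these powers are conjugate, since their largest conjugates have different moduli. Together they have more than $\ell_1d$ conjugates, so $U(\alpha^p)\ne0$ for one of these primes $p$.

Now $U(\alpha^p)\equiv U(\alpha)^p=0$ modulo $p\Z[\alpha]$. Taking norms,
\[p^d\le|\operatorname{Norm}_{\mathbb Q(\alpha)/\mathbb Q}U(\alpha^p)|\le\ell_1^d\,M(F)^{p\ell_1d}.\]
Hence $m(F)\ge(\log2)/(p_1\ell_1)$. \qed

\subsection{Proof of Corollary \ref{one}}

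We may assume that $a\ne0$ and $d=\max(k,\deg C)\ge1$. If $k\ge d/2$, then $F=C+az^k$ satisfies (ii) with $n=2$ and $\varepsilon=1/2$. Otherwise $\deg C=d$, and $z^dF(1/z)=\pm C+az^{d-k}$ does so. These two polynomials have the same measure, so we may take $c=c_2(2,1/2)$. \qed

\subsection{Two Remarks}

Let $X$ and $Y$ be cyclotomic Hermitian matrices in the sense of \cite{Taylor}, of orders $N$ and $N'\le(1-\varepsilon)N$. Write $R_X(z)=z^N\chi_X(z+1/z)$, and similarly for $Y$. For any nonzero integer $a$, the associated reciprocal polynomial of $\chi_X+a\chi_Y$ is
\[R_X+az^{N-N'}R_Y.\]
By Theorem \ref{main}(ii), its measure is $1$ or at least $c_2(2,\varepsilon/2)$. Here $\chi_X+a\chi_Y$ need not have real roots, so it need not be the characteristic polynomial of any Hermitian matrix.

The coprimality in (i) is tied to the case left open in the introduction. Let $C_1,C_2$ be cyclotomic with $C_2$ squarefree, and write $z^N-1=C_2C_3$ for a suitable $N$. Then
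\[C_1C_3+(z^N-1)=C_3(C_1+C_2).\]
So removing that hypothesis, even for $\ell=2$, would prove Lehmer's conjecture for all such sums $C_1+C_2$.

\end{document}
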